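\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{re}[teo]{Remark}

\DeclareMathOperator{\EE}{\mathbb{E}}
\DeclareMathOperator{\PP}{\mathbb{P}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Poi}{Poi}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\integer}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tO}{\tilde O}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\epsilon}{\varepsilon}

\title{\bf The invariant measure of the\\ Repeated Balls into Bins dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

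\begin{document}
\maketitle

\begin{abstract}
  We study the equilibrium of the Repeated Balls-into-Bins (RBB) process with $rL$ balls and $L$ bins, where $r>0$ is fixed.
  In each round every non-empty bin releases one ball, and the released balls are thrown simultaneously and uniformly into the bins.
  This chain is not reversible and no expression for its invariant measure was known.
  We give an explicit formula for this measure, with a total variation error of order $L^{-1/2}$ up to logarithmic factors.
  The formula describes $L$ stationary M/D/1 queues coupled by a mean field pair interaction.
  The interaction cannot be dropped: the invariant measure stays at a positive distance from every zero-range measure.
  As consequences we obtain the equilibrium fluctuations, the independence of $o(L)$ bins, the law of the maximum load, and an explicit initial distribution from which the process mixes in a bounded number of steps.
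\end{abstract}

\section{Introduction}
\label{sec:intro}

Distribute $rL$ balls among $L$ bins.
In each round all the non-empty bins simultaneously release one ball, and every released ball falls into a uniformly chosen bin.
The vector of the occupation numbers is a finite ergodic Markov chain, the \emph{Repeated Balls-into-Bins process}.

The process was introduced in \cite{BCNPP} to model tokens circulating among parallel processors.
It is also a closed network of queues with deterministic service times, and the parallel version of the constant rate zero-range process \cite{Sp} on the complete graph.
In view of the last interpretation we speak of \emph{particles} and \emph{sites}.
With sequential updates the chain is reversible and its invariant measure is uniform.
With parallel updates both properties are lost.

The maximum load of the RBB process is of order $\log L$ \cite{BCNPP,LS}.
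Cancrini and Posta proved propagation of chaos on bounded time intervals \cite{CP1,CP3} and showed that the mixing time is of order $L$ \cite{CP2}.
The equilibrium itself remained undetermined.
It is pointed out as unknown in \cite{CP1,CP2}, and in \cite{LS} its computation is described as apparently intractable.
Indeed the motivation given in \cite{CP2} for bounding the mixing time is to reach the equilibrium statistics by simulation.
In \cite{CP1} it is shown that a site at equilibrium looks like a stationary M/D/1 queue, \emph{provided} that the invariant measure is chaotic.

The main result of this paper, Theorem~\ref{teo:mai}, determines the invariant measure $\nu$ as $L\to+\infty$, for all the $L$ sites jointly.
Up to an error $L^{-1/2}(\log L)^c$ in total variation,
\begin{equation*}
  \nu(\eta)\approx\frac1{Z_L}\prod_{x=1}^Lp_{\eta_x}\,\exp\Big\{\frac1{2L}\sum_{x,y=1}^LJ(\eta_x,\eta_y)\Big\}
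\end{equation*}
on the typical configurations.
Here $p$ is the equilibrium of an M/D/1 queue, and both the kernel $J$ and the normalization $Z_L$ are explicit.
Thus the equilibrium of this nonreversible dynamics is asymptotically a mean field Gibbs measure with a pair interaction.
Since the approximation holds in total variation, it applies to every event, including those that depend on the few most loaded sites.
Theorem~\ref{teo:con} collects some consequences.
One of them is that no product measure conditioned on the number of particles approximates $\nu$.

Total variation approximations of nonreversible equilibria were obtained by Stein's method for Markov population processes with finitely many types and bounded jumps, see \cite{SB} and \cite{BLX}.
There, as here, the covariance solves the Lyapunov equation of the linearized dynamics.
Those results do not cover the RBB process: a number of particles of order $L$ moves at each step, the number of relevant occupation levels diverges, and the top levels are not Gaussian.
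For marginals of the equilibrium of another mean field queueing system see \cite{LM}.
For lattice gases, nonreversible stationary states have been compared with product measures by relative entropy \cite{GJMM}, and product measures corrected by a quadratic form in the fluctuation field are used as reference measures in \cite{BD}.

The proof goes as follows.
We first solve the Gaussian model obtained by linearizing the dynamics around $p$.
Its stability comes from the motion of a second class particle, and its stationary density suggests the kernel $J$.
We then show that the resulting formula is reproduced by one step of the RBB process, with relative error about $L^{-1/2}$.
To this end we write one step, seen backwards in time, as an expectation over $L$ independent queues, and evaluate it by a multiplicative form of Lindeberg's replacement method.
Finally, by \cite{CP2}, typical configurations mix in a polylogarithmic time, so that an almost invariant measure is close to the invariant one.

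Section~\ref{sec:not} contains the notations and the results.
In Section~\ref{sec:pro} we deduce them from two lemmata, which are proved in Sections~\ref{sec:lin} and~\ref{sec:step}.

\section{Notations and main result}
\label{sec:not}

Fix $r>0$, let $L$ be such that $rL$ is an integer, and let $\Omega:=\{\eta\in\integer_+^L\colon\sum_x\eta_x=rL\}$.
We write $\Vert\eta\Vert_\infty:=\max_x\eta_x$ and denote by $K(\eta)$ the number of non-empty sites.
One step of the RBB process maps $\eta$ to $((\eta_x-1)^++B_x)_{x\leq L}$, where $(B_x)_{x\leq L}$ is multinomial with $K(\eta)$ trials and $L$ equally likely outcomes.
We call $P$ the transition matrix and $\nu$ the invariant measure.
The total variation distance is denoted by $\Vert\cdot\Vert$, and $|\mu|_1:=\sum_\eta|\mu(\eta)|$.
For a probability $\lambda$ on $\integer_+$ with $\lambda^{\otimes L}(\Omega)>0$ we set $\bar\lambda:=\lambda^{\otimes L}(\,\cdot\,|\,\Omega)$.
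These are the \emph{zero-range measures}.
The letters $c$ and $C$ denote positive constants, which do not depend on $L$ and may change from line to line.

Let $\rho:=1+r-\sqrt{1+r^2}\in(0,1)$ and let $\Poi_a$ be the Poisson distribution with mean $a$.
The \emph{M/D/1 queue} is the Markov chain on $\integer_+$ with kernel $Q(j,k):=\Poi_\rho(k-(j-1)^+)$.
Its invariant distribution $p$ satisfies (see \cite{CP1} \S 2.2)
\begin{equation*}
  \sum_kp_ky^k=\frac{(1-\rho)(y-1)e^{\rho(y-1)}}{y-e^{\rho(y-1)}},
  \qquad p_0=1-\rho,
  \qquad \sum_kkp_k=\frac{\rho(2-\rho)}{2(1-\rho)}=r .
\end{equation*}
Let $z>1$ solve $e^{\rho(z-1)}=z$.
The only singularity of the generating function in $\{|y|\leq z\}$ is a simple pole at $z$, hence
\begin{equation}
  \label{eq:tail}
  p_k\sim\frac{(1-\rho)(z-1)}{\rho z-1}\,z^{-k},
  \qquad cz^{-k}\leq p_k\leq Cz^{-k}.
\end{equation}
We write $\la\cdot,\cdot\ra$ and $|\cdot|$ for the scalar product and the norm of $L^2(p)$.
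The adjoint of $Q$ is the time reversed kernel $Q^*(j,k):=p_kQ(k,j)/p_j$.
With $p_{-1}:=0$ define the centered functions
\begin{equation*}
  m(k):=k-r,\qquad b(k):=\ind_{\{k>0\}}-\rho,\qquad s(k):=\frac{p_{k-1}}{p_k}-1,
\end{equation*}
and let $\sigma:=|m|$.
Let $H$ be the orthogonal complement of $\{1,m\}$ in $L^2(p)$, and $\Pi$ the orthogonal projection onto $H$.
The operator
\begin{equation*}
  Ah:=Q^*h+\la h,b\ra s
\end{equation*}
is the linearization at $p$ of the nonlinear process of \cite{CP1}, acting on densities.
As we shall see, it preserves $H$, and the functions
\begin{equation*}
  \psi:=Am-m,\qquad \varphi:=s-\frac{m+Am}{2\sigma^2}
\end{equation*}
belong to $H$.
With $(f\otimes h)g:=\la h,g\ra f$, we define for $t\in\integer_+\cup\{\infty\}$ the operators on $H$
\begin{equation}
  \label{eq:Sig}
  \Sigma_t:=I+\sum_{0\leq i<t}\big(A^i\varphi\otimes A^i\psi+A^i\psi\otimes A^i\varphi\big),
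  \qquad J_t:=I-\Sigma_t^{-1}.
\end{equation}
By Lemma~\ref{lem:lin} below they are well defined, as is the Fredholm determinant of $\Sigma_t$.
The kernel of $J_t$ is given by $(J_t\Pi h)(j)=\sum_kJ_t(j,k)h(k)p_k$.
For $\eta\in\Omega$ we set
\begin{equation}
  \label{eq:mu}
  \mu_t(\eta):=\sqrt{\frac{2\pi\sigma^2L}{\det\Sigma_t}}\;\prod_{x=1}^Lp_{\eta_x}\,\exp\Big\{\frac1{2L}\sum_{x,y=1}^LJ_t(\eta_x,\eta_y)\Big\}.
\end{equation}
The index $t$ is omitted when $t=\infty$, and $\infty+1:=\infty$.

Let $E$ be the Hilbert space of the real sequences $u$ with $\Vert u\Vert_E^2:=\sum_k(1+k)^6u_k^2<\infty$.
We write $u(g):=\sum_ku_kg(k)$, which is continuous in $u$ whenever $|g(k)|\leq C(1+k)^2$.
The \emph{fluctuation field} of $\eta\in\integer_+^L$ is
\begin{equation*}
  \zeta=\zeta(\eta):=\frac1{\sqrt L}\sum_{x=1}^L(\delta_{\eta_x}-p)\in E .
\end{equation*}
If $\eta\in\Omega$, it lies in $E_0:=\{u\in E\colon u(1)=u(m)=0\}$.
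The set of \emph{typical configurations} is
\begin{equation*}
  G:=\big\{\eta\in\Omega\colon\Vert\eta\Vert_\infty\leq(\log L)^2,\ \Vert\zeta(\eta)\Vert_E\leq(\log L)^{10}\big\}.
\end{equation*}
Our main result is the following.

\begin{teo}
  \label{teo:mai}
  For every $r>0$ there is a constant $c$ such that, for $L$ large enough,
  \begin{equation*}
    \nu(\Omega\setminus G)+\sum_{\eta\in G}\big|\nu(\eta)-\mu(\eta)\big|\leq\frac{(\log L)^c}{\sqrt L}.
  \end{equation*}
\end{teo}

Let $\gamma_t$ be the centered Gaussian measure on $E_0$ under which $u(g)$ has variance $\la\Pi g,\Sigma_t\Pi g\ra$.

\begin{teo}
  \label{teo:con}
  For every $r>0$ the following holds as $L\to+\infty$.
  \begin{enumerate}
  \item[(i)] Under $\nu$ the field $\zeta$ converges in law in $E$ to $\gamma$.
    If $n=o(L)$, the total variation distance between the law of $(\eta_1,\dots,\eta_n)$ and $p^{\otimes n}$ tends to zero.
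  \item[(ii)] $\sup_k\big|\nu(\Vert\eta\Vert_\infty\leq k)-p([0,k])^L\big|\leq(\log L)^c/\sqrt L$.
    In particular, uniformly in $k\in\integer_+$,
    \begin{equation*}
      \nu\big(\Vert\eta\Vert_\infty\leq k\big)=\exp\Big\{-\frac{1-\rho}{\rho z-1}\,Lz^{-k}\Big\}+o(1).
    \end{equation*}
  \item[(iii)] $\liminf_L\inf_\lambda\Vert\nu-\bar\lambda\Vert>0$, where the infimum is over all the zero-range measures.
  \item[(iv)] For every $t\in\integer_+$,
    $\ \lim_L\Vert\bar pP^t-\nu\Vert=\Vert\gamma_t-\gamma\Vert\leq Ce^{-ct}$, with $c$ and $C$ independent of $t$.
  \end{enumerate}
\end{teo}

\begin{re}
  Formula \eqref{eq:mu} is asymptotic: we do not claim that it is exact for finite $L$, or accurate outside $G$.
  Part (i) gives the chaoticity of $\nu$, which was left open in \cite{CP1}.
  Part (ii) sharpens, at equilibrium, the order $\log L$ of \cite{BCNPP,LS} to $\log L/\log z$ plus a tight random term with explicit law.
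  By (i) and (iii), the interaction is invisible on $o(L)$ sites but not on the whole system.
  By (iv), for large $L$ the process started from $\bar p$ is within distance $\epsilon$ of equilibrium after $O(\log(1/\epsilon))$ steps, whereas the worst initial state needs order $L$ steps.
\end{re}

\section{Proof of the main result}
\label{sec:pro}

From now on $L$ is large and $\ell:=\log L$.
We write $\tO(x)$ for a quantity whose absolute value is at most $\ell^cx$.
When $t$ is fixed, the constant $c$ may depend on it.
The only property of $\nu$ that we borrow from the literature is Theorem~2.1 of \cite{CP2}, applied with $\epsilon=c/L$.

\begin{teo}[\cite{CP2}]
  \label{teo:CP}
  There is a constant $c$ such that $\Vert\delta_\eta P^t-\nu\Vert\leq c/L$ for all large $L$, all $\eta\in\Omega$ and all $t\geq c(\Vert\eta\Vert_\infty+\ell^c)$.
\end{teo}

We also need two lemmata.
The first describes the Gaussian model.

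\begin{lemma}
  \label{lem:lin}
  For every $t\in\integer_+\cup\{\infty\}$ the operator $\Sigma_t-I$ is of trace class, $\Sigma_t$ is positive with bounded inverse, and $|J_t(j,k)|\leq C(1+j)^2(1+k)^2$.
  The density of $\gamma_t$ with respect to $\gamma_0$ is
  \begin{equation*}
    f_t(u):=(\det\Sigma_t)^{-1/2}\exp\Big\{\frac12\sum_{j,k}J_t(j,k)u_ju_k\Big\}.
  \end{equation*}
  Moreover $J\neq0$, and $\Vert\gamma_t-\gamma\Vert\leq Ce^{-ct}$ with $c$ and $C$ independent of $t$.
\end{lemma}

In particular $f_t$ is continuous on $E$.
Since $\sum_kJ_t(j,k)p_k=0$, we can rewrite \eqref{eq:mu} as
\begin{equation}
  \label{eq:muf}
  \mu_t(\eta)=\sqrt{2\pi\sigma^2L}\;f_t(\zeta(\eta))\prod_xp_{\eta_x}.
\end{equation}
The second lemma says that $\mu_t$ is almost normalized and that one step of the process turns it into $\mu_{t+1}$.
It involves the larger set
\begin{equation*}
  G^+:=\big\{\eta\in\Omega\colon\Vert\eta\Vert_\infty\leq\ell^2+1,\ \Vert\zeta(\eta)\Vert_E\leq\ell^{20}\big\}.
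\end{equation*}

\begin{lemma}
  \label{lem:step}
  Fix $t\in\integer_+\cup\{\infty\}$.
  \begin{enumerate}
  \item[(a)] Uniformly in the integers $k$ with $\log_z(L/\ell^2)\leq k\leq\ell^2+1$, and for $R\in\{\ell^{10},\ell^{20}\}$,
    \begin{equation*}
      \mu_t\big(\Vert\eta\Vert_\infty\leq k,\ \Vert\zeta\Vert_E\leq R\big)=\big(1+\tO(L^{-1/2})\big)\,p([0,k])^L .
    \end{equation*}
  \item[(b)] Uniformly in $\eta'\in G$,
    \begin{equation*}
      \sum_{\eta\in G^+}\mu_t(\eta)P(\eta,\eta')=\big(1+\tO(L^{-1/2})\big)\,\mu_{t+1}(\eta').
    \end{equation*}
  \item[(c)] Let $\eta$ have law $p^{\otimes L}$, let $0\leq n=o(L)$, and let $F$ be bounded and continuous on $E$.
    Then $\sqrt{2\pi\sigma^2L}\,\EE[F(\zeta)\ind_\Omega\,|\,\eta_1,\dots,\eta_n]\to\int F\,d\gamma_0$ in probability.
  \end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{teo:mai}]
  Let $\mu_t^+$ be the restriction of $\mu_t$ to $G^+$.
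  By Lemma~\ref{lem:step}~(a) and \eqref{eq:tail}, both $\mu_t(G)$ and $\mu_t(G^+)$ equal $1+\tO(L^{-1/2})$.
  By (b), the restrictions to $G$ of $\mu_t^+P$ and $\mu_{t+1}^+$ differ by $\tO(L^{-1/2})$ in the norm $|\cdot|_1$.
  Each of these two measures therefore gives mass $1+\tO(L^{-1/2})$ both to $G$ and to $\Omega$, and so it gives mass $\tO(L^{-1/2})$ to $\Omega\setminus G$.
  Hence
  \begin{equation}
    \label{eq:ai}
    |\mu_t^+P-\mu_{t+1}^+|_1=\tO(L^{-1/2}).
  \end{equation}
  By Theorem~\ref{teo:CP} there is an integer $t_0=\tO(1)$ such that $\Vert\delta_\eta P^{t_0}-\nu\Vert\leq c/L$ for all $\eta\in G^+$.
  We use \eqref{eq:ai} with $t=\infty$ and the fact that $P$ contracts $|\cdot|_1$ to get
  \begin{equation*}
    |\mu^+-\nu|_1\leq t_0|\mu^+P-\mu^+|_1+\big|\mu^+P^{t_0}-\mu^+(\Omega)\nu\big|_1+|\mu^+(\Omega)-1|=\tO(L^{-1/2}).
  \end{equation*}
  Since $\mu(G^+\setminus G)=\tO(L^{-1/2})$, the theorem follows.
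\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:con}]
  We begin with (ii).
  For $k_0:=\lceil\log_z(L/\ell^2)\rceil\leq k\leq\ell^2$ the first estimate follows from Theorem~\ref{teo:mai} and Lemma~\ref{lem:step}~(a).
  It extends to all $k$ by monotonicity, because $p([0,k_0])^L\leq e^{-c\ell^2}$ and $p([0,\ell^2])^L\geq1-1/L$.
  The second estimate then follows from \eqref{eq:tail}.

  By Lemma~\ref{lem:step}~(c) with $n=0$, we have $\sqrt{2\pi\sigma^2L}\,p^{\otimes L}(\Omega)\to1$, and under $\bar p$ the field $\zeta$ converges in law to $\gamma_0$.
  So \eqref{eq:muf} reads $\mu_t=(1+o(1))f_t(\zeta)\bar p$.
  As $f_0=1$, we get $\bar p(G^+)\to1$ and $|\bar p-\mu_0^+|_1\to0$.
  By \eqref{eq:ai}, $|\bar pP^t-\mu_t^+|_1\to0$ for every finite $t$.
  The same holds for $t=\infty$ if we set $\bar pP^\infty:=\nu$.
  For $M>0$ the measure $f_t(\zeta)\ind_{G^+}\bar p$, whose mass tends to one, dominates $(f_t\wedge M)(\zeta)\ind_{G^+}\bar p$.
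  Therefore
  \begin{equation}
    \label{eq:M}
    \limsup_L\big|\bar pP^t-(f_t\wedge M)(\zeta)\,\bar p\big|_1\leq1-\int(f_t\wedge M)\,d\gamma_0\xrightarrow[M\to\infty]{}0 .
  \end{equation}
  The functions $f_t\wedge M$ are bounded and continuous.
  Thus \eqref{eq:M} gives the first claim of (i), and also $\Vert\bar pP^t-\nu\Vert\to\frac12\int|f_t-f|\,d\gamma_0$, which proves (iv) by Lemma~\ref{lem:lin}.

  Consider next the marginal of $(f\wedge M)(\zeta)\bar p$ on the first $n$ sites.
  By Lemma~\ref{lem:step}~(c) its density with respect to $p^{\otimes n}$ converges in probability to the constant $\int(f\wedge M)\,d\gamma_0$.
  Its mass has the same limit, so the convergence holds in $L^1$.
  Letting $M\to\infty$ in \eqref{eq:M} completes the proof of (i).

  To prove (iii), suppose that $\Vert\nu-\bar\lambda_L\Vert\to0$ along a subsequence.
  Then $\bar\lambda_L/\bar p-f(\zeta)\to0$ in $\bar p$-probability, and $\log f(\zeta)$ is tight.
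  Let $N=(N_k)_{k\geq0}$ be the histogram of $\eta$, that is $N_k:=|\{x\colon\eta_x=k\}|$, and let $\Lambda:=\log(\bar\lambda_L/\bar p)$.
  There is then a set of \emph{good} histograms, of $\bar p$-probability $1-o(1)$, on which $\Lambda=\log f(\zeta)+o(1)$ uniformly.
  Note that $\Lambda$, where finite, is an affine function of $N$.

  The finitely supported rational vectors are dense in $E_0$ and $J\neq0$.
  So there is a finitely supported integer vector $e\in E_0$ with $a:=\sum_{j,k}J(j,k)e_je_k\neq0$.
  Let $e_L:=\lfloor\sqrt L\rfloor e$.
  The $\bar p$-probability of a histogram is proportional to $\prod_k(Lp_k)^{N_k}/N_k!$.
  Hence on $\{\Vert\zeta\Vert_E\leq M\}$ the probabilities of $N\pm e_L$ are at least $c(M)>0$ times that of $N$.
  Fixing $M$ large, we conclude that for large $L$ there is a histogram $N$ such that $N-e_L$, $N$ and $N+e_L$ are all good.
  The second difference over these three points is $0$ for $\Lambda$ and $a+o(1)$ for $\log f(\zeta)$, a contradiction.
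\end{proof}

\section{Exponential decay of the linearized dynamics}
\label{sec:lin}

In this section we prove Lemma~\ref{lem:lin}.
Let $\chi$ have law $p$, let $B$ be an independent variable with law $\Poi_\rho$, and let $\chi':=(\chi-1)^++B$, which again has law $p$.
For $g\in L^2(p)$, Poisson summation by parts gives
\begin{equation}
  \label{eq:ibp}
  \EE\big[(B-\rho)g(\chi')\big]=\rho\EE\big[g(\chi'+1)-g(\chi')\big]=\rho\la s,g\ra .
\end{equation}
Therefore the variable $g(\chi')-Qg(\chi)-\la s,g\ra(B-\rho)$ is orthogonal to $B$ and to all functions of $\chi$.
Its variance is
\begin{equation}
  \label{eq:Ga}
  \Gamma(g):=|g|^2-|Qg|^2-\rho\la s,g\ra^2 .
\end{equation}
The variable vanishes if $g$ is affine.
Conversely, looking at the event $\{\chi=0\}$ we see that $\Gamma(g)=0$ forces $g$ to be affine.

The adjoint of $A$ is $A^*g=Qg+\la s,g\ra b$.
Since $Qm=m-b$ and $\la s,m\ra=1$, we have $A^*1=1$ and $A^*m=m$.
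It follows that $AH\subseteq H$ and $\varphi,\psi\in H$.
The first result of this section identifies $\Sigma_t$ as the covariance of the linearized process.

\begin{lemma}
  \label{lem:lya}
  We have $\psi=Q^*b-\rho^2s/2$.
  For every $g\in H$ and $t\in\integer_+$,
  \begin{equation}
    \label{eq:lya}
    \la g,\Sigma_{t+1}g\ra=\la\Pi A^*g,\Sigma_t\Pi A^*g\ra+\Gamma(g).
  \end{equation}
\end{lemma}

\begin{proof}
  From $m(\chi)=m(\chi')-(B-\rho)+b(\chi)$ and \eqref{eq:ibp} we get $Q^*m=m-\rho s+Q^*b$.
  Moreover $\la m,b\ra=r(1-\rho)=\rho-\rho^2/2$.
  This gives the formula for $\psi$.

  Let $g\in H$.
  Since $|b|^2=\rho(1-\rho)$, equation \eqref{eq:Ga} yields
  \begin{equation*}
    |A^*g|^2+\Gamma(g)-|g|^2=2\la s,g\ra\la b,Qg\ra-\rho^2\la s,g\ra^2=2\la s,g\ra\la\psi,g\ra .
  \end{equation*}
  Also $\la A^*g,1\ra=0$, $\la A^*g,m\ra=\la\psi,g\ra$ and $\la\varphi,g\ra=\la s,g\ra-\la\psi,g\ra/(2\sigma^2)$.
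  Hence
  \begin{equation}
    \label{eq:def}
    |\Pi A^*g|^2+\Gamma(g)=|g|^2+2\la\varphi,g\ra\la\psi,g\ra ,
  \end{equation}
  which is \eqref{eq:lya} for $t=0$.
  The general case follows from \eqref{eq:Sig}, because $\la h,\Pi A^*g\ra=\la Ah,g\ra$ for $h\in H$.
\end{proof}

By \eqref{eq:tail} the function $s$ is bounded.
So $\psi$ is bounded and $\varphi$ grows linearly, and the next lemma applies to both.

\begin{lemma}
  \label{lem:dec}
  Let $h\in H$ satisfy $|h(k)|\leq C(1+k)$.
  Then, for all $t,k\in\integer_+$,
  \begin{equation*}
    |A^th(k)|\leq C\frac{(1+k)^2}{1+t},\qquad|A^th|\leq Ce^{-ct}.
  \end{equation*}
\end{lemma}

\begin{proof}
  Let $\tilde Q$ be the Markov kernel with $\tilde Q(j,\cdot):=Q(j,\cdot)$ for $j\geq1$ and $\tilde Q(0,\cdot):=p$.
  It describes the queue seen by a second class particle, which jumps to a fresh site when it is left alone.
  Put $\nabla g(k):=g(k+1)-g(k)$.
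  For $k\geq1$ we have $\nabla A^*g(k)=Q\nabla g(k)$, while $\nabla A^*g(0)=\la s,g\ra=\sum_kp_k\nabla g(k)$.
  That is, $\nabla A^*=\tilde Q\nabla$.
  Summing by parts, we find that the tails $w_t(k):=\sum_{j>k}A^th(j)p_j$ satisfy
  \begin{equation*}
    w_t=w_0\tilde Q^t,\qquad\sum_kw_0(k)=\la h,m\ra=0,\qquad|w_0(k)|\leq C(1+k)p_k .
  \end{equation*}

  Fix $y\in(1,z)$ and let $g(k):=y^k$.
  For $k\geq1$ we have $\tilde Qg(k)=y^{-1}e^{\rho(y-1)}g(k)$, where the factor is smaller than one, and $\tilde Qg(0)<\infty$.
  Since $\tilde Q$ is irreducible and aperiodic, this drift condition implies that it has an invariant distribution $\tilde p$ with $\sum_k|\tilde Q^t(j,k)-\tilde p_k|y^k\leq Cy^je^{-ct}$ (\cite{MT} Theorem~16.0.1).
  As $w_0$ has zero mass,
  \begin{equation}
    \label{eq:w1}
    \sum_k|w_t(k)|y^k\leq Ce^{-ct}.
  \end{equation}
  On the other hand $\tilde Q(j,k)\leq Q(j,k)+p_k$ and $pQ=p$.
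  By induction, $|w_t(k)|\leq\sum_j|w_0(j)|Q^t(j,k)+Ctp_k$.
  The reversed chain $Q^*$ increases by at most one at each step, so
  \begin{equation}
    \label{eq:w2}
    |w_t(k)|\leq Cp_k\sum_j(Q^*)^t(k,j)(1+j)+Ctp_k\leq C(1+k+t)p_k .
  \end{equation}

  Now $A^th(k)p_k=w_t(k-1)-w_t(k)$, with $w_t(-1)=0$.
  By \eqref{eq:tail}, \eqref{eq:w1} and \eqref{eq:w2},
  \begin{equation*}
    |A^th(k)|\leq C\min\{1+k+t,\ z^ke^{-ct}\}.
  \end{equation*}
  We use the first bound if $ct\leq2(1+k)\log z$ and the second one otherwise.
  This gives the first claim.
  The second follows from \eqref{eq:w1} and
  $|A^th|^2\leq C\sum_k(1+k+t)(|w_t(k-1)|+|w_t(k)|)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lin}]
  Let $D_t:=\Sigma_t-I$.
  By Lemma~\ref{lem:dec} the series \eqref{eq:Sig} converges exponentially fast in trace norm, and $|D_t(j,k)|\leq C(1+j)^2(1+k)^2$.
  In particular \eqref{eq:lya} holds for $t=\infty$ too.
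  By \eqref{eq:lya} and induction, $\la g,\Sigma_tg\ra\geq\Gamma(g)>0$ for $1\leq t\leq\infty$ and $g\in H\setminus\{0\}$.
  As $D_t$ is compact, $\Sigma_t$ has a bounded inverse.
  The bound on $J_t(j,k)$ follows from the identity $J_t=D_t-D_t\Sigma_t^{-1}D_t$ and from $|D_t(j,\cdot)|\leq C(1+j)^2$.

  Let $(e_i)$ be an orthonormal basis of $H$ made of eigenvectors of $J_t$, with eigenvalues $\lambda_i<1$.
  Under $\gamma_0$ the variables $u(e_i)$, defined as $L^2$ limits, are independent standard Gaussians.
  Almost surely $\sum_{j,k}J_t(j,k)u_ju_k=\sum_i\lambda_iu(e_i)^2$.
  Indeed such an identity holds for finitely supported kernels, and the right hand side, as an element of $L^1(\gamma_0)$, is continuous in the operator for the trace norm.
  Thus $f_t\gamma_0$ is the probability under which the $u(e_i)$ are independent centered Gaussians with variances $(1-\lambda_i)^{-1}$.
  This is $\gamma_t$.

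  The relative entropy of $\gamma_t$ with respect to $\gamma$ is $\frac12\sum_i(a_i-\log(1+a_i))$, where the $a_i$ are the eigenvalues of $\Sigma^{-1/2}(\Sigma_t-\Sigma)\Sigma^{-1/2}$.
  As $\sum_i|a_i|\leq Ce^{-ct}$, Pinsker's inequality gives the bound on $\Vert\gamma_t-\gamma\Vert$.

  Finally suppose that $J=0$, that is $\Sigma=I$.
  Comparing \eqref{eq:lya} for $t=\infty$ with \eqref{eq:def} gives $\la\varphi,g\ra\la\psi,g\ra=0$ for all $g\in H$, so that $\varphi=0$ or $\psi=0$.
  But $\varphi$ is unbounded and $\psi(0)=1-\rho+\rho^2/2-e^{-\rho}>0$.
\end{proof}

\section{Approximate invariance}
\label{sec:step}

In this section we prove Lemma~\ref{lem:step}.
We have to evaluate expectations of exponentials of quadratic forms in $\zeta$, for independent sites, on the event $\Omega$.
Lemma~\ref{lem:lind} does this without the constraint $\Omega$, Proposition~\ref{pro:loc} adds the constraint, and Lemma~\ref{lem:gau} computes the resulting Gaussian integrals.

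We say that $F\colon E\to(0,\infty)$ is \emph{log-quadratic} if $\log F$ is a constant plus a continuous quadratic form.
We denote by $\Vert\cdot\Vert_{\tr}$ the trace norm of operators on $E$, and by $\mathcal N(u,\cC)$ the Gaussian measure on $E$ with mean $u$ and covariance operator $\cC$.
We use Pinelis' inequality (\cite{Pi} Theorem~3.5): a martingale $(M_i)_{0\leq i\leq L}$ in $E$, with $M_0=0$ and increments of norm at most $a/\sqrt L$, satisfies
\begin{equation}
  \label{eq:pin}
  \PP\big(\max_i\Vert M_i\Vert_E\geq y\big)\leq2e^{-y^2/(2a^2)} .
\end{equation}

\begin{lemma}
  \label{lem:lind}
  Fix a log-quadratic $F$ and a covariance $\bar\cC$ such that $\Phi(u):=\int F\,d\mathcal N(u,\bar\cC)$ is finite for some $u$.
  Then $\Phi$ is log-quadratic.
  Furthermore let $X_1,\dots,X_L$ be independent centered random vectors of $E$, let $u_0\in E$, and assume that
  \begin{equation*}
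    \Vert X_i\Vert_E\leq\frac{\ell^7}{\sqrt L},\quad
    \Big\Vert\sum_i\Cov(X_i)-\bar\cC\Big\Vert_{\tr}=\tO(L^{-1/2}),\quad
    \Vert u_0\Vert_E\leq\frac R\ell,\quad\ell^9\leq R\leq\ell^{30}.
  \end{equation*}
  Then $S:=u_0+\sum_iX_i$ satisfies $\EE[F(S);\Vert S\Vert_E\leq R]=(1+\tO(L^{-1/2}))\,\Phi(u_0)$.
\end{lemma}

\begin{proof}
  We may take $F(u)=\exp\{\frac12(u,Tu)_E\}$, with $T$ bounded and symmetric.
  For a covariance $\cC$ let $\lambda(\cC)\geq0$ be the top of the spectrum of the trace class operator $\cC^{1/2}T\cC^{1/2}$.
  Diagonalizing this operator we see that $V_\cC(u):=\log\int F\,d\mathcal N(u,\cC)$ is finite if and only if $\lambda(\cC)<1$.
  In that case
  \begin{gather*}
    V_\cC(u)=\tfrac12(u,T_\cC u)_E-\tfrac12\log\det(I-\cC T),\\
    T_\cC:=T+T\cC^{1/2}\big(I-\cC^{1/2}T\cC^{1/2}\big)^{-1}\cC^{1/2}T=T(I-\cC T)^{-1}.
  \end{gather*}
  This proves the first claim and shows that $\lambda(\bar\cC)<1$.

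  Let $\cC_i:=\sum_{j>i}\Cov(X_j)$, $V_i:=V_{\cC_i}$ and $T_i:=T_{\cC_i}$.
  As $\cC_0\to\bar\cC$, we have $\lambda(\cC_0)\leq1-c$ for large $L$.
  As $\cC_i\leq\cC_0$, the operator $\cC_i^{1/2}$ is a contraction times $\cC_0^{1/2}$, so that $\lambda(\cC_i)\leq\lambda(\cC_0)$.
  Hence the $T_i$ are uniformly bounded.
  Moreover $e^{V_L}=F$.
  Since $T_\cC$ and $\log\det(I-\cC T)$ are Lipschitz near $\bar\cC$ for the trace norm, $V_0(u_0)=\log\Phi(u_0)+\tO(L^{-1/2})$.

  Let $R':=\ell^8R$ and let $W_i$ have law $\mathcal N(0,\Cov(X_i))$, so that $e^{V_{i-1}(u)}=\EE e^{V_i(u+W_i)}$.
  Put
  \begin{equation*}
    \Delta_i(u,h):=V_i(u+h)-V_i(u)=(T_iu,h)_E+\tfrac12(h,T_ih)_E .
  \end{equation*}
  For $\Vert u\Vert_E\leq R'$ we expand $\EE e^{\Delta_i(u,X_i)}$ and $\EE e^{\Delta_i(u,W_i)}$ to second order in $X_i$ and $W_i$.
  The two expansions coincide.
  Both remainders are $\tO(L^{-3/2})$, because $\Vert X_i\Vert_E^2\leq\ell^{14}/L$ and $W_i$ is Gaussian with $\EE\Vert W_i\Vert_E^2\leq\ell^{14}/L$.
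  Therefore
  \begin{equation}
    \label{eq:ka}
    \kappa_i(u):=\EE e^{V_i(u+X_i)-V_{i-1}(u)}=1+\tO(L^{-3/2}).
  \end{equation}

  Let $S_i:=u_0+X_1+\dots+X_i$ and $S^*:=\max_i\Vert S_i\Vert_E$.
  We define a new probability $\tilde\PP$ step by step.
  If $S_0,\dots,S_{i-1}$ all have norm at most $R'$, we multiply the law of $X_i$ by $e^{V_i(S_i)-V_{i-1}(S_{i-1})}/\kappa_i(S_{i-1})$.
  Otherwise we leave it unchanged.
  On $\{S^*\leq R'\}$ the exponents telescope, and \eqref{eq:ka} gives
  \begin{equation}
    \label{eq:tilt}
    \EE\big[F(S);\Vert S\Vert_E\leq R,\ S^*\leq R'\big]=\big(1+\tO(L^{-1/2})\big)\Phi(u_0)\,\tilde\PP\big(\Vert S\Vert_E\leq R,\ S^*\leq R'\big).
  \end{equation}
  Under $\tilde\PP$ the conditional mean of $X_i$ given the past is either zero or equal to
  \begin{equation*}
    \frac{\EE[X_i(e^{\Delta_i(u,X_i)}-1)]}{\EE e^{\Delta_i(u,X_i)}}\,\bigg|_{u=S_{i-1}} .
  \end{equation*}
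  Its norm is thus at most $C(1+\Vert S_{i-1}\Vert_E)\EE\Vert X_i\Vert_E^2$, and $\sum_i\EE\Vert X_i\Vert_E^2=\tr\cC_0\leq C$.
  Let $(M_i)$ be the martingale part of $(S_i-u_0)$ under $\tilde\PP$.
  Gronwall's lemma gives $S^*\leq C(1+\Vert u_0\Vert_E+\max_i\Vert M_i\Vert_E)$.
  By \eqref{eq:pin} with $a=2\ell^7$ and $y=\ell^8$, we get $\tilde\PP(S^*>R)\leq2e^{-\ell^2/8}$.
  So the probability in \eqref{eq:tilt} is $1-O(1/L)$.

  It remains to consider the event $\{S^*>R'\}$.
  By \eqref{eq:pin}, now under $\PP$,
  \begin{equation}
    \label{eq:far}
    \EE\big[F(S);\Vert S\Vert_E\leq R,\ S^*>R'\big]\leq e^{CR^2}\PP(S^*>R')\leq2e^{CR^2-\ell^2R^2/8}.
  \end{equation}
  This is negligible, since $\Phi(u_0)\geq e^{-CR^2}$.
\end{proof}

To handle the conservation law we use that one step of the dynamics does not distinguish a site with one particle from an empty site.
Let $\beta:=p_1/(p_0+p_1)$.
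Call a law $\lambda$ on $\integer_+$ \emph{admissible} if $\lambda_1=\beta(\lambda_0+\lambda_1)$.
The law $p$ and its conditionings $p(\,\cdot\,|\,[0,k])$, $k\geq1$, are admissible.
So are the laws $Q^*(j,\cdot)$, because $Q(0,\cdot)=Q(1,\cdot)$.
Define $\theta\colon\integer_+\to E$ by
\begin{equation*}
  \theta(0):=\theta(1):=(1-\beta)\delta_0+\beta\delta_1,\qquad\theta(k):=\delta_k\quad\text{for }k\geq2 .
\end{equation*}
The mean of $\theta$ under an admissible law is that law itself.
We also set
\begin{equation*}
  d:=\delta_1-\delta_0,\qquad\hat u:=u-u(m)d,\qquad v:=(p_0+p_1)\beta(1-\beta).
\end{equation*}

Let $\eta_1,\dots,\eta_L$ be independent with admissible laws.
Let $N'$ be the number of sites with $\eta_x\leq1$, let $N_1$ be the number of those with $\eta_x=1$, and let $X:=L^{-1/2}\sum_x(\theta(\eta_x)-p)$.
Then
\begin{equation*}
  \zeta=X+\frac{N_1-\beta N'}{\sqrt L}\,d,\qquad N'=L(p_0+p_1)+\sqrt L\,X(\ind_{\{0,1\}}).
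\end{equation*}
Given $(\theta(\eta_x))_{x\leq L}$, the variable $N_1$ is binomial with parameters $N'$ and $\beta$.
As $d(m)=1$, the event $\Omega=\{\zeta(m)=0\}$ occurs exactly when $N_1$ equals the integer $\beta N'-\sqrt LX(m)$, and then $\zeta=\hat X$.
Denoting by $\cB$ the binomial probability of this value, we have for every bounded or nonnegative $F$ the exact formula
\begin{equation}
  \label{eq:bin}
  \EE\big[F(\zeta)\ind_\Omega\big]=\EE\big[F(\hat X)\,\cB\big].
\end{equation}
Its Gaussian counterpart is
\begin{equation*}
  \cI_\cC(F,u):=v^{-1/2}\int F(\hat w)\,e^{-w(m)^2/(2v)}\,\mathcal N(u,\cC)(dw).
\end{equation*}

\begin{pro}
  \label{pro:loc}
  Fix a log-quadratic $F$ and a covariance $\bar\cC$ such that $\cI_{\bar\cC}(F,u)$ is finite for some $u$.
  Let $\eta_1,\dots,\eta_L$ be independent with admissible laws supported in $[0,\ell^2+1]$.
  If $\Vert\Cov(X)-\bar\cC\Vert_{\tr}=\tO(L^{-1/2})$, $\ell^{10}\leq R\leq\ell^{20}$ and $\Vert\EE X\Vert_E\leq R/\ell^2$, then
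  \begin{equation*}
    \EE\big[F(\zeta)\ind_\Omega;\Vert\zeta\Vert_E\leq R\big]=\frac{1+\tO(L^{-1/2})}{\sqrt{2\pi L}}\;\cI_{\bar\cC}(F,\EE X).
  \end{equation*}
\end{pro}

\begin{proof}
  By \eqref{eq:bin} the left hand side equals $\EE[F(\hat X)\cB;\Vert\hat X\Vert_E\leq R]$.
  On $\{\Vert X\Vert_E\leq\ell^8R\}$, Stirling's formula gives
  \begin{equation*}
    \cB=\big(1+\tO(L^{-1/2})\big)(2\pi Lv)^{-1/2}e^{-X(m)^2/(2v)}.
  \end{equation*}
  The centered summands of $X$ have norm at most $2(\ell^2+2)^3/\sqrt L\leq\ell^7/\sqrt L$.
  We apply Lemma~\ref{lem:lind} to the log-quadratic function $w\mapsto F(\hat w)e^{-w(m)^2/(2v)}$.
  Since $\Vert\hat w\Vert_E\leq C\Vert w\Vert_E$, the radius $R/C$ gives the lower bound.
  The radius $\ell^8R$ gives the upper bound, up to the contribution of $\{\Vert\hat X\Vert_E\leq R,\ \Vert X\Vert_E>\ell^8R\}$.
  This contribution is at most $2e^{CR^2-\ell^2R^2/8}$, as in \eqref{eq:far}, and is negligible because $\cI_{\bar\cC}(F,\EE X)\geq e^{-CR^2}$.
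\end{proof}

We need two covariances.
Let $\cC^\circ$ be the covariance of $\theta$ under $p$.
Let $\cC^{(j)}$ be its covariance under $Q^*(j,\cdot)$, and let $\cC^*:=\sum_jp_j\cC^{(j)}$.
By \eqref{eq:tail} and the decay of the Poisson weights, both $Q(j,k)$ and $Q^*(j,k)$ are at most $C2^{-|j-k|}$.
Hence $u\mapsto uQ$ and $u\mapsto uQ^*$ are bounded operators on $E$.

\begin{lemma}
  \label{lem:gau}
  For every measurable $F$ which is bounded or nonnegative,
  \begin{equation}
    \label{eq:g1}
    \cI_{\cC^\circ}(F,0)=\sigma^{-1}\int F\,d\gamma_0 .
  \end{equation}
  Furthermore, if $F_t(u):=f_t(u)e^{u(b)^2/(2\rho)}$, then for every $u'\in E_0$
  \begin{equation}
    \label{eq:g2}
    \sqrt\rho\;\cI_{\cC^*}(F_t,u'Q^*)=f_{t+1}(u').
  \end{equation}
\end{lemma}

\begin{proof}
  Take $\chi,\chi',B$ as in Section~\ref{sec:lin}.
  Let $(U,U',Z,\alpha)$ be the centered Gaussian vector of $E^3\times\real$ with the same covariance as $(\delta_\chi,\delta_{\chi'},\theta(\chi),B)$.
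  The variables $U(m)$ and $U'(m)$ have variance $\sigma^2$.
  The law of $U$ given $U(m)=0$ is $\gamma_0$, and the same holds for $U'$.
  We decompose this vector in two ways.

  \emph{Forwards.}
  Let $sp$ be the sequence $(s(k)p_k)_{k\geq0}$.
  By the orthogonality noted after \eqref{eq:ibp},
  \begin{equation*}
    U'=UQ+\alpha\,sp+W',\qquad U'(m)=U(m)-U(b)+\alpha ,
  \end{equation*}
  where $U$, $\alpha$, $W'$ are independent, $\alpha$ has variance $\rho$, and $W'(g)$ has variance $\Gamma(g)$.

  \emph{Backwards.}
  We have $\delta_\chi=\theta(\chi)+(\ind_{\{\chi=1\}}-\beta\ind_{\{\chi\leq1\}})d$.
  The coefficient of $d$ has variance $v$, and its conditional mean given $(\theta(\chi),\chi')$ is zero.
  Moreover $\EE[\theta(\chi)\,|\,\chi']=Q^*(\chi',\cdot)$.
  Hence
  \begin{equation*}
    Z=U'Q^*+W,\qquad U=Z+Yd,\qquad U(m)=Z(m)+Y,
  \end{equation*}
  where $U'$, $W$, $Y$ are independent, $W$ has covariance $\cC^*$, and $Y$ has variance $v$.
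  The vector $Z$ has covariance $\cC^\circ$.

  Let $F$ be bounded and continuous.
  We compute the limit of $(2\epsilon)^{-1}\EE[F(U);|U(m)|\leq\epsilon]$ as $\epsilon\downarrow0$, first directly and then by conditioning on $Z$.
  This gives \eqref{eq:g1}, which extends to measurable $F$ because it is an equality between two finite measures.

  In the same way, for $\Psi$ bounded and continuous on $E^2$, we compute the limit of
  \begin{equation*}
    (2\epsilon)^{-2}\EE\big[\Psi(U,U');|U(m)|\leq\epsilon,\ |U'(m)|\leq\epsilon\big]
  \end{equation*}
  with each of the two decompositions.
  Cancelling the common factor $(2\pi\sigma)^{-1}$ we obtain
  \begin{multline*}
    \rho^{-1/2}\int e^{-u(b)^2/(2\rho)}\EE\big[\Psi\big(u,\,uQ+u(b)sp+W'\big)\big]\,\gamma_0(du)\\
    =\int\cI_{\cC^*}\big(\Psi(\cdot,u'),u'Q^*\big)\,\gamma_0(du').
  \end{multline*}
  Again this extends to all measurable $\Psi\geq0$.
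  We choose $\Psi(u,u')=F_t(u)F(u')$ with $F\geq0$.
  On the left hand side $u$ then has law $\gamma_t$, and the second argument of $\Psi$, tested against $g$, equals $u(A^*g)+W'(g)$.
  By \eqref{eq:lya} this second argument has law $\gamma_{t+1}$.
  So the left hand side is $\rho^{-1/2}\int Ff_{t+1}\,d\gamma_0$, and \eqref{eq:g2} holds for $\gamma_0$-almost every $u'$.

  In particular $\cI_{\cC^*}(F_t,\cdot)$ is finite somewhere, and so it is continuous by Lemma~\ref{lem:lind}.
  Therefore \eqref{eq:g2} holds on the support of $\gamma_0$.
  The support is the closure of the Cameron--Martin space $\{hp\colon h\in H\}$ (see \cite{Bo} \S 3.6).
  This space contains the finitely supported vectors of $E_0$, so the support is $E_0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
  (a) Let the $\eta_x$ be independent with law $p(\,\cdot\,|\,[0,k])$.
  By \eqref{eq:muf} the quantity to be estimated is
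  \begin{equation*}
    \sqrt{2\pi\sigma^2L}\;p([0,k])^L\,\EE\big[f_t(\zeta)\ind_\Omega;\Vert\zeta\Vert_E\leq R\big].
  \end{equation*}
  As $z^{-k}\leq\ell^2/L$ and $k\leq\ell^2+1$, equation \eqref{eq:tail} gives $\Vert\EE X\Vert_E=\tO(L^{-1/2})$ and $\Vert\Cov(X)-\cC^\circ\Vert_{\tr}=\tO(L^{-1})$.
  By \eqref{eq:g1} we have $\cI_{\cC^\circ}(f_t,0)=1/\sigma$, and by Lemma~\ref{lem:lind} the function $\cI_{\cC^\circ}(f_t,\cdot)$ is log-quadratic.
  The claim follows from Proposition~\ref{pro:loc}.

  (b) Independent Poisson variables with equal means, conditioned on their sum, are multinomial.
  So for $\eta,\eta'\in\Omega$
  \begin{equation*}
    P(\eta,\eta')=\frac{\prod_xQ(\eta_x,\eta'_x)}{\Poi_{\rho L}(K(\eta))},\qquad K(\eta)=\rho L+\sqrt L\,\zeta(b).
  \end{equation*}
  For $\eta\in G^+$, Stirling's formula gives
  \begin{equation*}
    \frac1{\Poi_{\rho L}(K(\eta))}=\big(1+\tO(L^{-1/2})\big)\sqrt{2\pi\rho L}\;e^{\zeta(b)^2/(2\rho)} .
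  \end{equation*}
  Fix $\eta'\in G$, put $\zeta':=\zeta(\eta')$, and let the $\eta_x$ be independent with laws $Q^*(\eta'_x,\cdot)$.
  Then $\eta_x\leq\eta'_x+1\leq\ell^2+1$.
  Using \eqref{eq:muf} and $p_jQ(j,k)=p_kQ^*(k,j)$ we get
  \begin{multline}
    \label{eq:back}
    \sum_{\eta\in G^+}\mu_t(\eta)P(\eta,\eta')\\
    =\big(1+\tO(L^{-1/2})\big)\sqrt{2\pi\sigma^2L}\,\prod_xp_{\eta'_x}\cdot\sqrt{2\pi\rho L}\;\EE\big[F_t(\zeta)\ind_\Omega;\Vert\zeta\Vert_E\leq\ell^{20}\big].
  \end{multline}
  Here $\EE X=\zeta'Q^*$ has norm at most $C\ell^{10}$, and $\Cov(X)-\cC^*=L^{-1/2}\sum_j\zeta'_j\cC^{(j)}$.
  We have $\tr\cC^{(j)}\leq(j+2)^6$.
  Also $|\zeta'_j|\leq\ell^{10}$ for every $j$, and $|\zeta'_j|=\sqrt Lp_j$ for $j>\ell^2$.
  Hence $\Vert\Cov(X)-\cC^*\Vert_{\tr}=\tO(L^{-1/2})$.
  By Proposition~\ref{pro:loc} and \eqref{eq:g2},
  \begin{equation*}
    \sqrt{2\pi\rho L}\;\EE\big[F_t(\zeta)\ind_\Omega;\Vert\zeta\Vert_E\leq\ell^{20}\big]=\big(1+\tO(L^{-1/2})\big)f_{t+1}(\zeta').
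  \end{equation*}
  Inserting this into \eqref{eq:back} and using \eqref{eq:muf} proves (b).

  (c) Formula \eqref{eq:bin} holds conditionally on $\eta_1,\dots,\eta_n$, provided that $N'$ and $N_1$ count only the sites $x>n$ and
  \begin{equation*}
    X:=\frac1{\sqrt L}\sum_{x\leq n}(\delta_{\eta_x}-p)+\frac1{\sqrt L}\sum_{x>n}(\theta(\eta_x)-p).
  \end{equation*}
  The first term tends to zero in probability, since its second moment is $O(n/L)$.
  The second is independent of the first, and it converges in law to $\mathcal N(0,\cC^\circ)$ by the central limit theorem in Hilbert spaces (see \cite{LT} Chapter~10).
  Moreover $N'/L\to p_0+p_1$ in probability, and $N'\geq cL$ outside an event of exponentially small probability.
  On $\{N'\geq cL\}$ the variable $\sqrt L\,\cB$ is bounded.
  By the local de Moivre--Laplace theorem, $\sqrt L\,\cB-(2\pi v)^{-1/2}e^{-X(m)^2/(2v)}\to0$ in probability.
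  Therefore $\sqrt{2\pi L}\,\EE[F(\zeta)\ind_\Omega\,|\,\eta_1,\dots,\eta_n]$ converges in probability to $\cI_{\cC^\circ}(F,0)$, and \eqref{eq:g1} concludes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLX} A.~D. Barbour, M.~J. Luczak and A. Xia.
Multivariate approximation in total variation, I: equilibrium distributions of Markov jump processes; II: discrete normal approximation.
\emph{Ann. Probab.} 46 (2018). arXiv:1512.07400 and arXiv:1612.07519.

\bibitem{BCNPP} L. Becchetti, A. Clementi, E. Natale, F. Pasquale and G. Posta.
Self-stabilizing repeated balls-into-bins.
\emph{Distrib. Comput.} 32 (2019), 59--68.

\bibitem{BD} T. Bodineau and B. Dagallier.
Large deviations for out of equilibrium correlations in the symmetric simple exclusion process.
\emph{Electron. J. Probab.} 29 (2024).

\bibitem{Bo} V.~I. Bogachev.
\emph{Gaussian Measures}. American Mathematical Society, 1998.

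\bibitem{CP1} N. Cancrini and G. Posta.
Propagation of chaos for a balls into bins model.
\emph{Electron. Commun. Probab.} 24 (2019). arXiv:1809.08019.

\bibitem{CP2} N. Cancrini and G. Posta.
Mixing time for the Repeated Balls into Bins dynamics.
\emph{Electron. Commun. Probab.} 25 (2020).

\bibitem{CP3} N. Cancrini and G. Posta.
Propagation of chaos for a general balls into bins dynamics.
\emph{Electron. J. Probab.} 26 (2021). arXiv:1906.03876.

\bibitem{GJMM} P. Gon\c{c}alves, M. Jara, R. Marinho and O. Menezes.
CLT for NESS of a reaction-diffusion model. arXiv:2211.04835.

\bibitem{LT} M. Ledoux and M. Talagrand.
\emph{Probability in Banach Spaces}. Springer, 1991.

\bibitem{LS} D. Los and T. Sauerwald.
Tight bounds for repeated balls-into-bins.
\emph{STACS 2023}. arXiv:2203.12400.

\bibitem{LM} M.~J. Luczak and C. McDiarmid.
Asymptotic distributions and chaos for the supermarket model.
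\emph{Electron. J. Probab.} 12 (2007). arXiv:0712.2091.

\bibitem{MT} S. Meyn and R.~L. Tweedie.
\emph{Markov Chains and Stochastic Stability}, second edition. Cambridge University Press, 2009.

\bibitem{Pi} I. Pinelis.
Optimum bounds for the distributions of martingales in Banach spaces.
\emph{Ann. Probab.} 22 (1994), 1679--1706.

\bibitem{SB} S.~N. Socoll and A.~D. Barbour.
Translated Poisson approximation to equilibrium distributions of Markov population processes. arXiv:0902.0884.

\bibitem{Sp} F. Spitzer.
Interaction of Markov processes.
\emph{Adv. Math.} 5 (1970), 246--290.

\end{thebibliography}

\end{document}
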